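\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the periodicity of Rauzy schemes\\ for substitutive words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A finite partition of the phase space of a dynamical system turns each orbit
into an infinite word, and one would like to recognize properties of the system
in that word. The basic example is an irrational rotation of the circle, coded
by a Sturmian word. Each Rauzy graph of such a word has one vertex where paths
merge and one where they split. As the order of the graph grows, the two
vertices collide again and again, and the outcomes of the collisions spell out
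the continued fraction of the angle. By Lagrange's theorem, the outcomes are
eventually periodic exactly for quadratic angles. Words with more forks arise
from interval exchanges \cite{BC,FZ}; see the survey \cite{BKM}.

Belov and Mitrofanov extended this periodicity criterion to all uniformly
recurrent words. They replaced Rauzy graphs by \emph{Rauzy schemes}, in which
the collisions are carried out one at a time according to a fixed rule.

\begin{theorem}[\cite{BM14,BM11}]\label{main}
Let $W$ be a non-periodic uniformly recurrent word. Fix any numbered Rauzy
scheme for $W$ and any method of evolution. The protocol of the deterministic
evolution is eventually periodic if and only if $W$ is substitutive, that is,
has the same factors as some morphic word.
\end{theorem}

The morphisms are arbitrary: they may be erasing and need not be primitive.
Being substitutive has to be understood as a property of the set of factors, as
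is made explicit in \cite{BM11,BKM}. Indeed, the protocol depends only on this
set, which $W$ shares with uncountably many words, and only countably many of
them are morphic.

The proof in \cite{BM14,BM11} checks that the axioms of a scheme survive
evolution, and bounds the size of the schemes using a theorem of Cassaigne
\cite{Cas}. It then attaches to a scheme a finite \emph{rigging}, which records
how the $k$-th images of words of length one and two run through the scheme.
One has to control the size of the rigging and to show that it changes
deterministically, both when $k$ grows and when the scheme evolves.
Non-primitive morphisms are handled by results of Pritykin and of Ehrenfeucht
and Rozenberg.

We give a shorter proof, which relies on none of these results. We attach to a
scheme a single two-sided infinite path, its \emph{trace}. Evolution acts on
the trace by a local rewriting that does not involve the words on the edges, so
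determinism is immediate. It remains to see that a substitutive word has only
finitely many traces. This holds because they are all images of one fixed
sequence under morphisms of bounded length.

This kind of finiteness argument is due to Durand \cite{D98} and to Holton and
Zamboni \cite{HZ}, who applied it to codings by return words; Durand \cite{D13}
suggested that his approach and that of \cite{BM11} are related. From
\cite{BM14,BM11} we keep three ideas: matching occurrences of paths and of
words by counting them, comparing all words of a scheme with the shortest one
by linear recurrence, and looking at images of two-letter words. The auxiliary
lemmas on words are variants of known facts, and are credited and proved below.

\paragraph{Basic definitions.}
Alphabets are finite. The \emph{language} of a word is the set of its finite
factors. An \emph{occurrence} of $u$ in $x$ is an interval $[p,q)$ such that
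$x[p,q):=x[p]\cdots x[q-1]$ equals $u$; occurrences may overlap. Two-sided
infinite words that differ by a shift are identified. An infinite word is
\emph{uniformly recurrent} if each of its factors occurs in all sufficiently
long factors. A factor is \emph{right special} if it can be followed by two
different letters, and \emph{left special} if it can be preceded by two.

Let $\varphi$ be a morphism with $\varphi(a)=au$, where no $\varphi^k(u)$ is
empty, and put $\varphi^\infty(a)=au\varphi(u)\varphi^2(u)\cdots$. An infinite
word of the form $h(\varphi^\infty(a))$, with $h$ a morphism, is
\emph{morphic}.

Throughout, $W$ is non-periodic and uniformly recurrent, and $L$ is its
language. An infinite word whose factors all lie in $L$ has language exactly
$L$, and so is not eventually periodic. By compactness, some two-sided word has
language $L$.

\section{Graphs with words, Rauzy schemes and traces}

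The Rauzy graph of order $k$ has the factors of length $k$ as vertices and
those of length $k+1$ as edges. Rauzy schemes generalize the result of
contracting the non-branching chains of such a graph. We first recall the
definitions of \cite{BM14}.

A \emph{graph with words} is a finite strongly connected directed graph in
which each edge $e$ carries a \emph{front word} $F(e)$ and a \emph{back word}
$B(e)$, and each vertex is either \emph{distributing} (one edge in, at least
two out) or \emph{collecting} (at least two in, one out). By strong
connectivity, every cycle contains vertices of both kinds, and hence so does
every long enough path.

We regard paths as words in the edges. A path is \emph{symmetric} if it goes
from a collecting vertex to a distributing one. A symmetric path of one edge is
a \emph{support edge}; every symmetric path contains a support edge. The
\emph{closure} $\bar s$ of a path $s$ is obtained by extending $s$ backwards
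until it starts at a collecting vertex, and forwards until it ends at a
distributing one. These extensions are forced, so in a two-sided infinite path
the occurrences of $s$ correspond one-to-one to those of $\bar s$.

Let $f$ be the morphism that sends an edge $e$ to $F(e)$ if $e$ leaves a
distributing vertex, and erases it otherwise. Let $f^*$ send $e$ to $B(e)$ if
$e$ enters a collecting vertex, and erase it otherwise. For a path
$s=e_1\cdots e_n$ put
\[
F(s)=F(e_1)\,f(e_2\cdots e_n),\qquad B(s)=f^*(e_1\cdots e_{n-1})\,B(e_n).
\]

\begin{definition}\label{scheme}
A graph with words is a \emph{Rauzy scheme} for $W$ if:
\begin{enumerate}
\item[(1)] it has more than one edge;
\item[(2)] the front words of the edges leaving a distributing vertex begin
with distinct letters, and the back words of the edges entering a collecting
vertex end with distinct letters;
\item[(3)] $F(s)=B(s)$ for every symmetric path $s$;
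\item[(4)] if $s,s'$ are symmetric and $F(s)$ occurs at least $k$ times in
$F(s')$, then $s$ occurs at least $k$ times in $s'$;
\item[(5)] the words on the edges belong to $L$;
\item[(6)] each word of $L$ occurs in $F(s)$ for some symmetric $s$;
\item[(7)] for each edge $e$ there is $u_e\in L$ such that every symmetric $s$
with $u_e$ occurring in $F(s)$ uses $e$.
\end{enumerate}
\end{definition}

Let $v$ be a support edge of $S$, going from $c$ to $d$. A pair $(a,b)$ of
edges, with $a$ entering $c$ and $b$ leaving $d$, is \emph{good} if
$F(\overline{avb})\in L$, and \emph{bad} otherwise. The \emph{evolution} $S'$
of $S$ along $v$ is built in two steps.
\begin{itemize}
\item Remove $v$, $c$ and $d$. Give each $a$ its own terminal vertex $d_a$ and
each $b$ its own initial vertex $c_b$. For each good pair draw an edge $v_{ab}$
from $d_a$ to $c_b$.
\item Suppress every vertex with one edge in and one edge out, merging these
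two edges.
\end{itemize}
Undoing the merges and replacing each $v_{ab}$ by $v$ defines a non-erasing
morphism $\rho$ from paths of $S'$ to paths of $S$. Symmetric paths keep their
words:
\begin{equation}\label{keep}
F(s')=F\bigl(\overline{\rho(s')}\bigr)
\quad\text{for every symmetric path $s'$ of $S'$.}\tag{$*$}
\end{equation}
Explicitly, in the first step $v_{ab}$ gets the front word $F(b)$ and $b$ gets
$F(v)F(b)$, and the second step does not alter the words of symmetric paths;
see \cite[\S4]{M}. Only the words of symmetric paths affect further evolution,
so \eqref{keep} may be taken as the definition. We shall not need the fact that
$S'$ again satisfies (1)--(7).

\begin{definition}
The \emph{numbered graph} of a scheme is its graph with the words removed and
the edges numbered $1,2,\dots,N$. A \emph{method of evolution} is a rule that
selects a support edge from the numbered graph and then, given also the set of
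bad pairs, numbers the edges of the evolved graph. Starting from a numbered
scheme $S_0$, it produces the \emph{deterministic evolution} $S_0,S_1,\dots$
The $t$-th entry of the \emph{protocol} consists of the numbered graph of
$S_t$, the selected edge and the set of bad pairs.
\end{definition}

Now fix a two-sided word $x$ with language $L$. Given a two-sided infinite path
$\omega$, we index its successive visits to vertices by the integers, and write
$\omega[i,j]$ for the segment from visit $i$ to visit $j$. A visit is called
collecting or distributing according to its vertex.

\begin{definition}
A \emph{trace} of $x$ in $S$ is a two-sided infinite path $\omega$ that uses
every edge, is mapped onto $x$ by some morphism, and whose visits can be given
integer \emph{marks} $p_i$ with the following properties.
\begin{enumerate}
\item[(T1)] The marks strictly increase along the collecting visits, and also
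along the distributing visits.
\item[(T2)] For every symmetric path $s$, the occurrences of $F(s)$ in $x$ are
exactly the intervals $[p_i,p_j)$ with $\omega[i,j]=s$.
\item[(T3)] If visits $i,j$ to the same distributing vertex leave it by
different edges, then $x[p_i]\ne x[p_j]$. If visits $i,j$ to the same
collecting vertex enter it by different edges, then $x[p_i-1]\ne x[p_j-1]$.
\end{enumerate}
\end{definition}

Thus a collecting visit puts an opening bracket into $x$, and a distributing
visit puts a closing one. A trace is not periodic, because $x$ is not. It is
uniformly recurrent: if $s$ is a symmetric segment, then $F(s)$ recurs in $x$
with bounded gaps, so by (T1) and (T2) there are boundedly many collecting
visits between successive occurrences of $s$.

\begin{proposition}\label{exists}
Every Rauzy scheme for $W$ contains a trace of $x$.
\end{proposition}

\begin{proof}
By (6), every factor of $x$ occurs in $f(s)$ for some path $s$: first lengthen
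the factor on the left, to allow for the front word of the first edge. By (2),
$f$ erases no cycle. Compactness therefore gives a two-sided path $\omega$ with
$f(\omega)=x$. By (7), it uses every edge.

For a distributing visit $j$, let $p_j$ be the position in $x$ at which the
image of the next edge begins. For these visits (T1) and (T3) follow from (2).
For a collecting visit $i$ put $p_i=p_j-|F(\omega[i,j])|$, where $j>i$ is
distributing; the value does not depend on $j$. If $i'<i$ is also collecting,
then (3) gives
\[
F(\omega[i',j])=B(\omega[i',i])\,F(\omega[i,j]).
\]
Here $B(\omega[i',i])$ ends with the non-empty back word of the edge $e$ that
enters at visit $i$. Hence $p_{i'}<p_i$. The left side ends with
$f(\omega[i',j])$, which is the part of $x$ just before $p_j$ and becomes
arbitrarily long as $i'\to-\infty$. So $x[p_i,p_j)=F(\omega[i,j])$, and this
occurrence is preceded by $B(e)$. This proves (T1), (T3) and one inclusion
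in (T2).

For the other inclusion, take an occurrence of $F(s)$ in $x$ and a symmetric
segment $\omega[i,j]$ such that $[p_i,p_j)$ contains it. Suppose $F(s)$ occurs
exactly $k$ times in this interval. By (4), $s$ occurs at least $k$ times in
$\omega[i,j]$. By (T1), these copies of $s$ give distinct occurrences of $F(s)$
inside $[p_i,p_j)$, so they give all of them.
\end{proof}

\begin{proposition}\label{step}
Let $\omega$ be a trace in $S$, and let $S'$ be the evolution of $S$ along $v$.
A pair $(a,b)$ is good if and only if $avb$ occurs in $\omega$. Replacing the
middle edge of every $avb$ in $\omega$ by $v_{ab}$, and then merging edges,
gives a trace $\omega'$ in $S'$ with $\rho(\omega')=\omega$.
\end{proposition}

\begin{proof}
The first claim is (T2) for $\overline{avb}$. Consider the graph before any
vertices are suppressed. The rewritten path $\omega'$ is non-periodic and uses
each edge with bounded gaps. So this graph is strongly connected and is not a
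cycle, and $S'$ is well defined. The surviving $d_a$ are distributing and the
surviving $c_b$ are collecting. Clearly $\rho(\omega')=\omega$, so $x$ is a
morphic image of $\omega'$.

To mark $\omega'$, \emph{swap the marks at the two ends of every copy of $v$}.
A visit to $d_a$ thus takes the mark of a visit to $d$, and a visit to $c_b$
takes the mark of a visit to $c$. Marks at suppressed vertices are dropped. The
order of the marks of each kind is unchanged, which gives (T1). Different edges
out of $d_a$ correspond to different edges out of $d$, and likewise for edges
into $c_b$ and $c$, which gives (T3).

A symmetric path $s'$ of $S'$, with its merges undone, neither begins nor ends
with an edge $v_{ab}$. So each $v$ in $\rho(s')$ has both its neighbours in
$\rho(s')$. Therefore the occurrences of $s'$ in $\omega'$ correspond
one-to-one to those of $\rho(s')$, and hence of $\overline{\rho(s')}$, in
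$\omega$. The closure adds an initial $v$ if $s'$ starts at some $c_b$, a final
$v$ if $s'$ ends at some $d_a$, and nothing else. Because of the swap,
corresponding occurrences have the same end marks. Now (T2) follows from
\eqref{keep}.
\end{proof}

\section{Proof of the main theorem}

All we need to know about a substitutive word is that it has the same block
structure at every scale. The following lemma is proved at the end of the
section.

\begin{lemma}\label{blocks}
Let $W$ be substitutive. There are a two-sided word $x$ with language $L$, a
uniformly recurrent word $z=(z_j)_{j\in\mathbb Z}$ and an integer $C$ such
that, for every $n\ge1$, the word $x$ can be cut into \emph{$n$-blocks},
\[
x=\cdots X_{-1}X_0X_1\cdots,\qquad n\le|X_j|\le Cn,
\]
with $X_i=X_j$ whenever $z_i=z_j$.
\end{lemma}

In the next three lemmas $W$ is substitutive and $x,z,C$ are as above. The
first lemma is the usual linear recurrence \cite{D98,DHS}. The second is an
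elementary replacement for Cassaigne's bound on special factors \cite{Cas}.

\begin{lemma}\label{LR}
There is an integer $K$ such that, for $n\ge1$, every factor of length $Kn$
contains all factors of length at most $n+1$. Distinct occurrences of a word
$u$ in $x$ start more than $|u|/K$ apart.
\end{lemma}

\begin{proof}
Choose $J$ so that any $J$ consecutive letters of $z$ contain all its factors
of length two, and put $K=(J+1)C$. A factor of $x$ of length at most $n+1$ lies
in two consecutive $n$-blocks, while a factor of length $Kn$ covers $J$ whole
$n$-blocks. This proves the first claim. If two occurrences of $u$ are at
distance $d\le|u|/K$, then $u$ has period $d$ and contains all factors of
length $d+1$. Then $x$ has period $d$, a contradiction.
\end{proof}

\begin{lemma}\label{special}
Let $m\ge0$. Among any $m+1$ consecutive positions $p$, there are at most $K^5$
for which $x[p-m,p)$ is right special, and at most $K^5$ for which $x[p,p+m)$
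is left special.
\end{lemma}

\begin{proof}
By symmetry we treat right special factors, and we may assume $m\ge K$. Fix a
factor $u$ of length $\lfloor m/K\rfloor+1$. It occurs in every factor of
length $m$, and its occurrences are more than $m/K^2$ apart. A factor of length
$Km$ contains all factors of length $m+1$ and at most $K^3$ occurrences of $u$.
So at most $K^3$ factors of length $m+1$ begin with $u$.

The factors of length at most $m+1$ that begin with $u$ therefore form a prefix
tree with at most $K^3$ leaves, and hence with fewer than $K^3$ branching
nodes. A right special factor of length $m$ contains $u$, so it has a branching
node as a suffix. Since each node begins with $u$, it ends at no more than
$K^2$ of the given positions.
\end{proof}

\begin{lemma}\label{finite}
Only finitely many pairs (numbered graph, trace of $x$) arise from the Rauzy
schemes for $W$ and their evolutions. Here a trace is regarded as a two-sided
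word in the edge numbers, without its marks.
\end{lemma}

\begin{proof}
Let $\omega$ be a trace, and put $w(e)=F(\bar e)$ for each edge $e$. A copy of
$e$ in $\omega$ extends to a copy $\omega[i,j]$ of $\bar e$; call $[p_i,p_j)$
its \emph{window}. By (T2), the windows of the copies of $e$ are exactly the
occurrences of $w(e)$ in $x$. When $\omega$ passes a collecting vertex, the
left end of the window advances and the right end stays; at a distributing
vertex it is the other way round. Consequently:
\begin{quote}
$\omega$ is obtained by listing all occurrences in $x$ of all the words $w(e)$,
ordered by left end and then by right end, and writing $e$ for each occurrence
of $w(e)$.
\end{quote}

\emph{The windows have comparable lengths.} Let $v$ be a support edge with
$m=|F(v)|$ minimal. Each $\bar e$ contains a support edge, so $|w(e)|\ge m$.
The inner vertices of $\bar e$ are distributing before $e$ and collecting after
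$e$, so only the first and last edges of $\bar e$ can be support edges. By (T1)
and (T2), $F(v)$ occurs at most twice in $w(e)$. But $F(v)$ occurs in every
factor of length $K(m+1)$. Hence
\[
m\le|w(e)|<n,\qquad\text{where } n=3K(m+1).
\]

\emph{The marks are sparse.} Let $e$ be the only edge entering some
distributing vertex. The trace uses all edges leaving this vertex, so $w(e)$ is
right special by (T3). Thus the mark of every distributing visit is preceded in
$x$ by a right special factor of length $m$. Symmetrically, a left special
factor of length $m$ starts at the mark of every collecting visit. By
Lemma~\ref{special} and (T1), any $m+1$ consecutive positions carry the marks
of at most $2K^5$ visits.

\emph{The trace is a short recoding of $z$.} Cut $x$ into $n$-blocks $X_j$. The
edges of $\omega$ whose windows start in $X_j$ form a segment $\gamma_j$. These
windows lie in $X_jX_{j+1}$, and so do the marks of the inner visits of
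$\gamma_j$. Since $|X_jX_{j+1}|\le6CK(m+1)$, we get
\[
|\gamma_j|\le12CK^6+1.
\]
By the description of $\omega$ as a list, $\gamma_j$ is determined by the words
$X_j$ and $X_{j+1}$, and hence by $z_jz_{j+1}$. So
\[
\omega=\cdots\gamma(z_{-1}z_0)\,\gamma(z_0z_1)\,\gamma(z_1z_2)\cdots
\]
for a map $\gamma$ from the two-letter factors of $z$ to words of length at
most $12CK^6+1$. Neither $z$ nor this bound depends on the scheme. Every edge
occurs in $\omega$, so the number of edges is bounded. This leaves finitely
many numbered graphs and finitely many maps $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For any two-sided $x$ with language $L$, Propositions~\ref{exists}
and~\ref{step} give traces $\omega_t$ in $S_t$ and morphisms $\rho_t$ with
$\omega_t=\rho_t(\omega_{t+1})$. Let $G_t$ be the numbered graph of $S_t$.

Suppose that $W$ is substitutive, and take $x$ from Lemma~\ref{blocks}. By
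Proposition~\ref{step}, the pair $(G_t,\omega_t)$ determines both the $t$-th
entry of the protocol and the pair $(G_{t+1},\omega_{t+1})$. By
Lemma~\ref{finite}, some pair repeats. So the protocol is eventually periodic.

Conversely, suppose that the protocol has period $q$ from time $T$ on. As a
morphism on edge numbers, $\rho_t$ is determined by the $t$-th entry. Hence
$\sigma=\rho_T\cdots\rho_{T+q-1}$ is a non-erasing endomorphism with
\[
\sigma^k=\rho_T\cdots\rho_{T+kq-1},\qquad \omega_T=\sigma^k(\omega_{T+kq}).
\]
Taken together, the $\rho_t$-images of the edges contain every edge of $S_t$,
and contain the selected edge at least twice, once for each good pair. So
$\sum_e|\sigma^k(e)|$ strictly increases with $k$, and for some edge $e$ the
words $\sigma^k(e)$ are arbitrarily long factors of $\omega_T$. Since
$\omega_T$ is uniformly recurrent, some power $\tau$ of $\sigma$ satisfies
$\tau(e)=ues$ with $s$ non-empty.

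The word $\tau^k(e)$ ends with $s\tau(s)\cdots\tau^{k-1}(s)$. Thus all factors
of $y=s\tau(s)\tau^2(s)\cdots$ occur in $\omega_T$, and $y$ has the same
language as $\omega_T$. Let $g$ be a morphism with $g(\omega_T)=x$; then $g(y)$
has language $L$. Add a new letter $o$, erased by $g$, with $\tau(o)=os$. Then
$g(y)=g(\tau^\infty(o))$ is morphic.
\end{proof}

It remains to prove Lemma~\ref{blocks}. Its first two steps serve only to admit
arbitrary morphisms, and they follow standard lines: see \cite{CN} for erasing
morphisms, \cite{ER,P} for bounded letters, and \cite{D13,MR,M} for related
reductions to the primitive case. The last step uses return words \cite{D98}.

\begin{proof}[Proof of Lemma~\ref{blocks}]
Let $L$ be the language of $h(\varphi^\infty(a))$, and discard the letters that
do not occur in $\varphi^\infty(a)$. We use only that $h\varphi^k(c)\in L$ for
all letters $c$ and all $k$, and that $|h\varphi^k(a)|\to\infty$. In
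particular, we may replace $\varphi$ by a power.

\emph{Step 1: reducing the alphabet.} Some power of any Boolean matrix is
idempotent. So we may assume that, for each $c$, the words $\varphi(c)$ and
$\varphi^2(c)$ contain the same letters. Call $c$ \emph{void} if $h\varphi(c)$
is empty. This is equivalent to $h\varphi^2(c)$ being empty, that is, to
$\varphi(c)$ consisting of void letters. Let $\delta$ delete the void letters.
On the remaining letters, $\varphi_1=\delta\varphi$ and $h_1=h\varphi$ are
non-erasing, and $\varphi_1^k=\delta\varphi^k$,
$h_1\varphi_1^k=h\varphi^{k+1}$. So we may also assume that $\varphi$ and $h$
are non-erasing.

Call a word $w$ \emph{growing} if $|\varphi^k(w)|\to\infty$, and \emph{bounded}
otherwise. Choose a growing letter $c$ for which the set of letters of
$\varphi(c)$ is minimal, and restrict to this alphabet. It is
$\varphi$-invariant and contains a growing letter $b$. By minimality, the image
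of each of its growing letters contains $b$.

\emph{Step 2: bounded factors are short.} For a growing letter $c$, write
$\varphi(c)=u_c\,c'\,t_c$, where $c'$ is the last growing letter. After passing
to a power, the map $c\mapsto c'$ is idempotent. Then $\varphi^k(c')$ ends with
$c'\,t\,\varphi(t)\cdots\varphi^{k-1}(t)$, where $t=t_{c'}$. Since $t$ is
bounded, the sequence $\varphi^k(t)$ is eventually periodic. If $t$ were
non-empty, $h(t\varphi(t)\varphi^2(t)\cdots)$ would be an eventually periodic
infinite word with all factors in $L$. So $t$ is empty, and the longest bounded
suffix of $\varphi^{k+1}(c)$ is $\varphi^k(t_c)$. Treating prefixes in the same
way, we obtain a common bound $N$ on the lengths of the bounded prefixes and
suffixes of the words $\varphi^k(c)$, over all $k$ and all letters $c$.

Let $w$ be a bounded word with $|w|>1$ that occurs in some $\varphi^k(c)$, and
choose $k,c$ with $k$ minimal. The word $\varphi^k(c)$ is a product of
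$|\varphi(c)|$ words $\varphi^{k-1}(c_i)$, none of which contains $w$. So $w$
is a product of at most $|\varphi(c)|$ of their prefixes and suffixes, and
$|w|\le N|\varphi(c)|$. Thus every long enough factor of the words
$\varphi^k(b)$ contains a growing letter. Applying $\varphi$ once more, we see
that every long enough factor of these words contains $b$.

\emph{Step 3: the blocks.} Passing to a power again, we may write
$\varphi(b)=ubu'$ with $u$ and $u'$ non-empty. The two-sided word
\[
y=\cdots\varphi^2(u)\,\varphi(u)\,u\,b\,u'\,\varphi(u')\,\varphi^2(u')\cdots
\]
is the union of the nested words $\varphi^k(b)$, and $\varphi(y)=y$. So
$x=h(y)$ has language $L$. The letter $b$ recurs in $y$ with bounded gaps, and
hence so does each $\varphi^k(b)$. Thus $y$ is uniformly recurrent. Cut $y$
before each $b$. The successive pieces $z_j$ take finitely many values, and
regarded as letters they form a uniformly recurrent word $z$. For every $k$,
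the word $x=h\varphi^k(y)$ is the product of the blocks $X_j=h\varphi^k(z_j)$.

Let $Q$ bound the lengths of the images of letters under $\varphi$ and $h$, and
choose $r$ such that all pieces occur in $\varphi^r(b)$. Given $n$, take the
least $k$ with $|\varphi^k(b)|\ge n$. Then $|\varphi^k(b)|\le Qn$, and
\[
n\le|\varphi^k(b)|\le|X_j|\le Q\,|\varphi^{k+r}(b)|\le Q^{r+2}n .
\]
So $C=Q^{r+2}$ has the required property.
\end{proof}

\end{document}
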